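\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title[Arbitrary small perturbations of spatial central force problems]{Periodic and quasi-periodic solutions for arbitrary small perturbations of central force problems in the three-dimensional space}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study electromagnetic perturbations of a classical or relativistic central force problem,
\[
\frac{\dd}{\dd t}\bigl(\varphi(\dot x)\bigr)=V'(|x|)\frac{x}{|x|}+E(t,x)+\dot x\wedge B(t,x),\qquad x\in\R^3\setminus\{0\}.
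\]
The unperturbed system is superintegrable, so the KAM theorem does not apply to it. Assuming that the planar problem is non-degenerate, we prove that every sufficiently small perturbation of class $\mathcal C^k$ nevertheless has invariant tori, for all the unperturbed frequencies outside a set of small measure. No genericity, symmetry or non-degeneracy is required of the perturbation. The tori are accumulated by periodic solutions. In the autonomous case, the number of periodic orbits with prescribed energy grows at least quadratically with the period. In the time-periodic case, the number of subharmonic solutions grows at least cubically with the order. The proof combines an iterative averaging scheme with a quantitative alternative for Hamiltonians on the two-sphere.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

A particle moving in space under a central force obeys the equation
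\begin{equation}\label{eq-unp}
\frac{\dd}{\dd t}\bigl(\varphi(\dot x)\bigr)=V'(|x|)\frac{x}{|x|},\qquad x\in\R^3\setminus\{0\},
\end{equation}
where, in suitable units, $\varphi(v)=v$ in classical mechanics and $\varphi(v)=v/\sqrt{1-|v|^2}$ in special relativity. The typical bounded motion is a \emph{rosette}, by which we mean a solution with non-zero angular momentum such that $|x|$ is periodic and non-constant. A rosette lies in a plane and has two frequencies, so it is either periodic or quasi-periodic. We ask how much of this picture remains for the equation
\begin{equation}\label{eq-main}
\frac{\dd}{\dd t}\bigl(\varphi(\dot x)\bigr)=V'(|x|)\frac{x}{|x|}+E(t,x)+\dot x\wedge B(t,x),\qquad x\in\R^3\setminus\{0\},
\end{equation}
when the external fields are small but otherwise arbitrary. Our standing hypotheses are the following.
\begin{itemize}
\item[$(H_1)$] $\varphi(v)=\varphi_0(|v|)v/|v|$, where $\varphi_0\colon[0,v_\infty)\to[0,p_\infty)$ is a homeomorphism, of class $\mathcal C^\infty$ and with positive derivative on $(0,v_\infty)$.
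\item[$(H_2)$] $V\in\mathcal C^\infty(0,+\infty)$.
\item[$(H_3)$] $E=\nabla_xU-\partial_tA$ and $B=\operatorname{curl}_xA$, where $U$ and $A$ are of class $\mathcal C^k$, and are either $T$-periodic in $t$ or independent of $t$. Here $k$ is a large universal integer.
\end{itemize}

In the plane the answer is well understood. Let $\mathcal K_0(I_1,L)$ be the unperturbed Hamiltonian as a function of the radial action and of the angular momentum. Let $\Theta(\mathcal E,L)$ be the apsidal angle, that is, the polar angle swept in one radial period by a rosette of energy $\mathcal E$. The relevant non-degeneracy conditions are
\begin{equation}\label{nd-per}
\det\nabla^2\mathcal K_0\neq0
\end{equation}
for time-periodic perturbations, and the isoenergetic condition
\begin{equation}\label{nd-en}
\partial_L\Theta\neq0
\end{equation}
for the fixed-energy problem. They have been checked for several physically relevant potentials in \cite{BFS,BDF1,BDF2,BDF4,BDF3}. When they hold, the KAM theorem gives quasi-periodic solutions and theorems of Poincar\'e--Birkhoff type give periodic ones.

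In space there are three degrees of freedom and still only two frequencies. Boscaggin, Feltrin and Papini \cite{BFP} point out that \eqref{eq-unp} is therefore always degenerate in the sense of KAM theory. They prove that the planar conditions \eqref{nd-per} and \eqref{nd-en} are enough for bifurcation from the manifold generated by one given periodic rosette. The admissible size of the perturbation depends on that rosette. For a fixed perturbation, their theorem thus guarantees only finitely many periodic solutions, and it says nothing about the quasi-periodic ones. Bambusi, Fus\`e and Sansottera \cite{BFS} use Nekhoroshev theory to control the actions, for analytic perturbations, over exponentially long but finite times.

The general theory does not fill this gap. KAM theorems for properly degenerate systems, from Arnold's \cite{Ar} to its higher order versions \cite{HLY}, take the missing non-degeneracy from the averaged perturbation, and so impose conditions on it. The closest results valid for arbitrary perturbations seem to be those of Cheng \cite{Ch} and of Corsi and Gentile \cite{CG} on tori with one resonance. There the unperturbed system twists also in the resonant action, which is not the case for \eqref{eq-unp}. As for periodic orbits of unbounded period, the theorem of Bernstein and Katok \cite{BK} needs convexity in all the actions, while \cite{BBV,CZ} start from an invariant torus already at hand. Hu, Qiao and Yu \cite{HQY} find infinitely many relative periodic orbits for some perturbations of the spatial Kepler problem, using an axial symmetry to remove one degree of freedom.

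The purpose of this paper is to prove the following (Theorems~\ref{th-per} and~\ref{th-en}).
\begin{quote}
\emph{If \eqref{eq-unp} is non-degenerate in the plane, then every small perturbation \eqref{eq-main} in space has quasi-periodic solutions for most of the unperturbed frequencies, and infinitely many periodic solutions accumulating on them.}
\end{quote}
The quasi-periodic solutions either have just the frequencies of a rosette (and of the forcing), or acquire one more, which describes a slow precession of the orbital plane. The periodic solutions can be counted. At fixed energy there are at least $c\,T^2$ periodic orbits of period at most $T$, for all large $T$. In the time-periodic case there are at least $c\,Q^3$ subharmonics of order at most $Q$, for all large $Q$. These are the growth rates of the number of periodic manifolds of the unperturbed problem itself. To our knowledge, neither one invariant torus nor infinitely many periodic orbits were known to exist for every small perturbation.

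The results apply, for instance, to the relativistic Kepler problem and to the homogeneous potentials covered by \cite{BFP}. At fixed energy they apply to all the analytic potentials treated in \cite{BFS}, the Kepler and the harmonic ones excepted (Remark~\ref{rem-ex}).

Let us describe the proof. Averaging over the fast angles leaves a Hamiltonian on the sphere of the directions of the angular momentum, about which we know nothing. If it is almost constant, we put it in the remainder and average again on a smaller domain. If this goes on forever, the scheme converges. Otherwise, at some scale the averaged Hamiltonian dominates the remainder. We then show that it has either a non-degenerate equilibrium or a closed orbit with twist, with bounds that are polynomial in its analytic norm. In both cases the iteration can be continued around a torus. The scale at which this happens depends on the perturbation and on the frequency, but the smallness threshold does not.

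The principle that a normal form either twists or is degenerate enough to converge goes back to R\"ussmann \cite{Ru}, see also \cite{EFK}. The near-critical values of a function are estimated in the manner of Yomdin \cite{Yo}. The iteration around a lower dimensional torus uses the usual Melnikov conditions \cite{El,Po}. Periodic solutions are obtained from a quantitative form of the reduction in \cite{ACE,We}, which also underlies \cite{BFP}. What we believe to be new is the alternative of Proposition~\ref{prop-alt} and its use, in Proposition~\ref{prop-step}, at an unprescribed step of the iteration.

\medskip

Section~\ref{sec2} introduces the coordinates. Section~\ref{sec3} proves the alternative on the sphere. Section~\ref{sec4} contains the inductive step and the construction of periodic solutions. The main results are stated and proved in Section~\ref{sec5}.

\medskip

We write $\T=\R/2\pi\Z$, and $|W|$ for the Lebesgue measure of a set $W$. A map is \emph{real holomorphic} if it is holomorphic and real at real points. For a canonical pair $(\theta,I)$, Hamilton's equations are $\dot\theta=\partial_IH$, $\dot I=-\partial_\theta H$; in vector form, $\dot w=\mathbb J\nabla H$. The bracket $\{u,v\}$ is the derivative of $u$ along the flow of $v$. An integer $n\ge1$ is fixed throughout, and an exponent is called \emph{absolute} if it depends only on $n$. The letter $C$ always denotes an absolute exponent, which may change from line to line. Multiplicative constants, written $c$ or hidden in $O(\cdot)$, may depend on all the fixed data.

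\section{Hamiltonian formulation and action-angle coordinates}\label{sec2}

\subsection{Three model spaces}

We use three symplectic manifolds of dimension $2n+2$, each with $m$ actions $I=(I_1,\dots,I_m)$. The factors $\T\times\R$ carry canonical pairs $(\theta_i,I_i)$.
\begin{itemize}
\item \emph{Type 1:} $X=(\T\times\R)^{n-1}\times\R^4$, with $m=n$ and $I_n=\frac12\sum_{i=1}^4z_i^2$ for $z\in\R^4$.
\item \emph{Type 2:} $(\T\times\R)^n\times\R^2$, with $m=n$. For $\zeta\in\R^2$ we set $J=\frac12(\zeta_1^2+\varsigma^2\zeta_2^2)$, where $\varsigma=1$ (elliptic case) or $\varsigma=\mathrm i$ (hyperbolic case).
\item \emph{Type 3:} $(\T\times\R)^{n+1}$, with $m=n+1$.
\end{itemize}
The actions generate an action $R_\theta$ of $\T^m$ by isometries. In type~2, the flow of $J/\varsigma$ is a $2\pi$-periodic group of unitary maps of $\mathbb C^2$.

For $I^0\in\R^m$, let $Z(I^0)$ be the real compact manifold $\{I=I^0\}$, intersected with $\{\zeta=0\}$ in type~2. We denote by $\U_s(I^0)$ the open complex $s$-neighborhood of $\T\times Z(I^0)$, where the first factor is the time variable. This factor is ignored for objects which do not depend on time. The vector $(I^0_1,\dots,I^0_n)$ always lies in a fixed compact set $\mathcal I\subset\R^{n-1}\times(0,+\infty)$.

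Identifying $\R^4$ with $\mathbb C^2$, the formula
\begin{equation}\label{eq-chart}
z=e^{-\mathrm i\theta_n}\Bigl(\sqrt{2I_n-\zeta_1^2-\zeta_2^2},\ \zeta_1+\mathrm i\zeta_2\Bigr)
\end{equation}
gives canonical coordinates $(\theta,I,\zeta)$ on the part of $X$ where the first complex component of $z$ does not vanish. Changes of the variable $\zeta$ which depend on $I$ are lifted as follows.

\begin{lemma}\label{lem-lift}
Let $\gamma_I=(\gamma^1,\gamma^2)$ be a family of embeddings into $\R^2$ of a disc or an annulus with canonical coordinates $\xi$. Assume that $\gamma^2\,\dd_\xi\gamma^1-\xi_2\,\dd\xi_1=\dd_\xi Y$ for a function $Y(I,\xi)$. Then
\[
(\theta,I,\xi)\mapsto\bigl(\theta+\beta(I,\xi),I,\gamma_I(\xi)\bigr),\qquad\beta=\gamma^2\nabla_I\gamma^1-\nabla_IY,
\]
is a symplectic embedding.
\end{lemma}

\begin{proof}
The pull-back of $I\cdot\dd\theta+\zeta_2\,\dd\zeta_1$ is $I\cdot\dd\theta+\xi_2\,\dd\xi_1+\dd(I\cdot\beta+Y)$.
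\end{proof}

\subsection{The spatial problem}

With $p=\varphi(\dot x)+A$ and $G(s)=\int_0^s\varphi_0^{-1}$, equation \eqref{eq-main} is the Hamiltonian system of
\[
\mathcal H(t,x,p)=G(|p-A(t,x)|)-V(|x|)-U(t,x),
\]
see \cite[Section~2]{BFP}. In the autonomous case, the energy is the value of $\mathcal H$. We write $\mathcal H_0$ when $U$ and $A$ vanish.

Let $x^*$ be a rosette with energy $\mathcal E^*$ and $|x^*\wedge p^*|=L^*$, and set
\[
\mathcal M=\bigl\{(Ox^*(t),Op^*(t))\colon O\in SO(3),\ t\in\R\bigr\}.
\]
The radial motion of $x^*$ is a regular closed orbit of $G\bigl(\sqrt{p_r^2+L^2/r^2}\bigr)-V(r)$ for $L=L^*$. Near this orbit, and for $L$ near $L^*$, there are action-angle coordinates $(r,p_r)=\gamma_L(\theta_1,I_1)$, with $2\pi I_1=\oint p_r\,\dd r$. In these coordinates the Hamiltonian is $\mathcal K_0(I_1,L)$. Moreover $\partial_{I_1}\mathcal K_0>0$ and $\Theta=2\pi\,\partial_L\mathcal K_0/\partial_{I_1}\mathcal K_0$. Let $I_1^*$ be the radial action of $x^*$.

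\begin{proposition}\label{prop-cover}
Let $n=2$. There are a neighborhood $D$ of $(I_1^*,2L^*)$ and a smooth symplectic double covering $\Pi$, from $\{I\in D\}\subset X$ onto a neighborhood of $\mathcal M$, such that $\mathcal H_0\circ\Pi=\mathcal K_0(I_1,I_2/2)$ and $|x\wedge p|\circ\Pi=I_2/2$. Its deck transformation is $z\mapsto-z$.
\end{proposition}

\begin{proof}
Where $L=|x\wedge p|\neq0$, write $x=re_1$ and $p=p_re_1+(L/r)e_2$, with $e_1,e_2$ orthonormal. Then $p\cdot\dd x=p_r\,\dd r+L\,e_2\cdot\dd e_1$. Regard $\R^3$ as the imaginary quaternions and, for a quaternion $z\neq0$, put
\[
e_1=z\,\mathbf i\,z^{-1},\qquad e_2=z\,\mathbf j\,z^{-1},\qquad L=|z|^2/4.
\]
This is the usual double covering, and $L\,e_2\cdot\dd e_1=\frac12\langle z\mathbf k,\dd z\rangle$. The differential of this form is the standard symplectic form in suitable orthonormal coordinates of $\R^4$.

It remains to substitute $(r,p_r)=\gamma_L(\theta_1,I_1)$. By Lemma~\ref{lem-lift}, used in the chart \eqref{eq-chart} with the parameter $I_2=2L$, the substitution becomes symplectic if $z$ is replaced by $e^{-\mathrm i\beta}z$ for a suitable $\beta(\theta_1,I_1,I_2)$. This expression is defined also outside the chart, and it is symplectic there by continuity.
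\end{proof}

\section{Twist or non-degenerate equilibria on the sphere}\label{sec3}

A function on $X$ which is invariant under $R_\theta$ is a family, with parameter $I$, of Hamiltonians on the sphere $Z(I)/\T^n$. We show that any such function, if it is not constant on the sphere, is non-degenerate somewhere in a quantitative sense.

\begin{proposition}\label{prop-alt}
There is an absolute integer $c_0\ge1$ with the following property. Let $a\geq2$ be an integer, let $M$ be large enough in terms of $a$ and $\mathcal I$, and put $\delta=M^{-c_0}$. Let $f$ be a real holomorphic function on $\U_{1/M}(I^\circ)$, in the model of type~1, independent of time and invariant under $R_\theta$. Assume that
\[
|f|\le M,\qquad\max_{Z(I^\circ)}f-\min_{Z(I^\circ)}f\ge1.
\]
Then there are a model of type~2 or~3, a point $\hat I\in\R^m$ whose first $n$ components are $I^\circ$, and a time-independent real holomorphic symplectic map $\Gamma\colon\U_\delta(\hat I)\to\U_{1/M}(I^\circ)$, with $|\mathrm D\Gamma|\le1/\delta$. The map $\Gamma$ is injective on real points, preserves $I_1,\dots,I_n$ and commutes with their flows. Moreover:
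\begin{itemize}
\item[$(i)$] in type~3, $f\circ\Gamma=F(I)$ and $|\partial^2_{I_{n+1}}F|\ge\delta$;
\item[$(ii)$] in type~2, $f\circ\Gamma-F(I,J)$ vanishes to order $a+1$ on $\{\zeta=0\}$, and $|\partial_JF(I,0)|\ge\delta$.
\end{itemize}
Here $F$ is real holomorphic and bounded by $1/\delta$ on the ball of $\mathbb C^{n+1}$ of radius $\delta$ centered at $\hat I$, respectively at $(\hat I,0)$.
\end{proposition}

\begin{proof}
After a unitary transformation of $\mathbb C^2$, the maximum $f_+$ of $f$ on $Z(I^\circ)$ is attained on the $\T^n$-orbit missed by the chart \eqref{eq-chart}. In this chart $f=f(I,\zeta)$. By the Cauchy estimates, the compact set
\[
\Sigma=\{\zeta\colon f(I^\circ,\zeta)\le f_+-1/2\}
\]
is at distance at least $M^{-C}$ from the boundary of the chart. Replacing $M$ by an absolute power of itself, we may assume that $|f|\le M$ and $|\mathrm D^jf|\le M^{j+2}$, for $j\le3$, on the complex $1/M$-neighborhood of $\{I^\circ\}\times\Sigma$. Gradients are taken with respect to $\zeta$, and $I=I^\circ$ when $I$ is not displayed.

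\smallskip
\emph{Step 1: a regular closed orbit.} Cover $\Sigma$ by $O(s^{-2})$ squares of side $s=M^{-6}$. On each of them $f$ differs from a quadratic Taylor polynomial $f_2$ by $O(M^5s^3)$, and $\nabla f$ differs from $\nabla f_2$ by $O(M^5s^2)$. Since $\nabla f_2$ is affine, the points of the square where $|\nabla f|\le s^2$ lie in a convex set on which $\nabla f_2=O(M^5s^2)$. Their image under $f$ thus lies in an interval of length $O(M^5s^3)$. Altogether, these intervals have measure $O(1/M)$.

By the coarea formula, the sum of the periods of the closed orbits forming a regular level has integral $O(1)$ over the levels in $[f_+-1,f_+-1/2]$. All these levels are non-empty. Hence one of them, say $E_0$, contains a closed orbit of period at most $M$ on which $|\nabla f|>M^{-12}$.

\smallskip
\emph{Step 2: continuation.} Put $\mu=M^{-40}$. Moving this orbit along $-\nabla f/|\nabla f|^2$, we get closed orbits $\gamma_E\subset\Sigma$, of minimal period $T(E)$, at the levels $E\le E_0$. We go on as long as $\min_{\gamma_E}|\nabla f|>\mu$ and $|T'(E)|<1$. Since $|f|\le M$, the process stops, and the period never exceeds $3M$. So there is a closed orbit $\gamma$, at a level $E$, with period $T\le3M$ and $\min_\gamma|\nabla f|\ge\mu$, such that
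\[
|T'(E)|\ge1\qquad\text{or}\qquad\min_\gamma|\nabla f|=\mu.
\]
Note that $T\ge M^{-4}$, because $\dot\gamma$ has zero mean and $|\ddot\gamma|\le M^4|\dot\gamma|$.

\smallskip
\emph{Step 3: the case $|T'(E)|\ge1$.} By the local existence theorem, $\gamma(s)$ extends holomorphically to a strip of width $M^{-C}$. The implicit function theorem solves the equation
\[
f(I,\zeta)=u,\qquad\zeta=\gamma(s)+\sigma\nabla f(I^\circ,\gamma(s)),
\]
for a small $\sigma=\sigma(s,u,I)$, provided that $|\operatorname{Im}s|$, $|u-E|$ and $|I-I^\circ|$ are less than $M^{-C}$. The solution is holomorphic and $T$-periodic in $s$. For real $(u,I)$, the curve $s\mapsto\zeta$ runs through a closed orbit of $f(I,\cdot)$. It does so exactly once, since the number of turns is locally constant.

In the variables $(s,u)$ the area form is $\varrho(s,u,I)\,\dd s\wedge\dd u$, where $\varrho(s,E,I^\circ)=1$. By the Cauchy estimates, on a smaller domain of the same kind, $\varrho-1=O(M^C(|u-E|+|I-I^\circ|))$. The period, the angle and the action are
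\[
T(u,I)=\int_0^T\varrho\,\dd s,\qquad\theta_{n+1}=\frac{2\pi}{T(u,I)}\int_0^s\varrho\,\dd s',\qquad I_{n+1}=\frac1{2\pi}\oint\zeta_2\,\dd\zeta_1 .
\]
The difference $\theta_{n+1}-2\pi s/T$ is periodic in $s$ and satisfies an estimate of the same form as $\varrho-1$. Also, $\partial_uI_{n+1}=T(u,I)/2\pi$. Therefore $(s,u)\mapsto(\theta_{n+1},I_{n+1})$ has a holomorphic inverse on a neighborhood of width $M^{-C}$, with derivatives bounded by $M^C$. In particular $u=F(I_1,\dots,I_{n+1})$, and at the center
\[
|\partial^2_{I_{n+1}}F|=4\pi^2|T'(E)|/T^3\ge M^{-3}.
\]
The choice of the action makes $\zeta_2\,\dd\zeta_1-I_{n+1}\,\dd\theta_{n+1}$ exact for fixed $I_1,\dots,I_n$. Lemma~\ref{lem-lift} now gives $\Gamma$, with $\beta$ bounded by $M^C$. Shrinking the domains once more, we obtain $(i)$.

\smallskip
\emph{Step 4: the case $\min_\gamma|\nabla f|=\mu$.} We may assume that $v=\dot\gamma(0)$ has norm $\mu$. Put $\zeta_0=\gamma(0)$ and $\mathsf A=\mathbb J\nabla^2f(\zeta_0)$. We claim that $|\det\mathsf A|>T^{-2}$.

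Suppose not. Since $\mathsf A^2=-(\det\mathsf A)\,\mathrm{Id}$, we have $|e^{t\mathsf A}|\le2+2T|\mathsf A|\le M^6$ for $0\le t\le T$. The function $\xi=\gamma-\zeta_0$ satisfies $\dot\xi=v+\mathsf A\xi+O(M^5|\xi|^2)$. Variation of constants and a continuity argument give $|\xi|\le M^8\mu$ on $[0,T]$. Since $\xi(T)=0$, they also give
\[
\mathsf Bv=O(M^{27}\mu^2),\qquad\text{where }\mathsf B=\frac1T\int_0^Te^{t\mathsf A}\,\dd t.
\]
The eigenvalues of $\mathsf B$ have the form $(e^\lambda-1)/\lambda$ with $|\lambda|\le1$. Hence $|\det\mathsf B|\ge c$ and $|\mathsf Bv|\ge cM^{-6}\mu$. This contradicts $\mu=M^{-40}$, and the claim follows.

Thus $|\nabla^2f(\zeta_0)^{-1}|\le M^7$. By the contraction principle, for $|I-I^\circ|<\mu$ the function $f(I,\cdot)$ has a critical point within $M^{12}\mu$ of $\zeta_0$, holomorphic in $I$. We move this point to the origin and diagonalize the Hessian at $I=I^\circ$ by a fixed rotation. Then we complete the square and rescale the two axes. These maps preserve area, are real holomorphic in $I$ and are bounded by $M^C$. They give
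\[
f=F_0(I)+F_1(I)J+O(M^C|\zeta|^3),\qquad|F_1|\ge M^{-2},
\]
for $|I-I^\circ|,|\zeta|<M^{-C}$.

Put $\zeta=s\xi$, where $s=M^{-C}$ is so small that $(f-F_0)/(s^2F_1)=J(\xi)+O(1/M)$ for $|\xi|<2$. We put the terms of degree $3,\dots,a$ in Birkhoff normal form. With one degree of freedom all the divisors have modulus at least $1$. So the normalizing map is holomorphic in $I$ and $O(1/M)$-close to the identity on $|\xi|<1$, and the normal form is a polynomial in $J$ which is $O(1/M)$-close to $J$. Only the multiplicative constants depend on $a$. Going back to $\zeta$ and using Lemma~\ref{lem-lift}, we obtain $(ii)$.
\end{proof}

\section{Normal forms and periodic solutions}\label{sec4}

In this section $H\colon\T\times X\to\R$ is a Hamiltonian with $\|H\|_{\mathcal C^k}\le M_0$, where $M_0\ge1$. An integer $\ell\ge1$ is also fixed; it will be the regularity of the tori.

The constants are chosen in the following order. First come the absolute integers $c_1,c_2,c_3$, defined in the proofs below, together with
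\[
b=\max\{8c_1,4c_3\},\qquad d=6n+8.
\]
Then an integer $a>2b\ell$ is taken large with respect to all the absolute exponents that occur, and we set
\[
b'=3ab+(a+3)c_0c_3,\qquad N=ab'+1,\qquad k=N+3,\qquad\kappa=\frac1{20aM_0}.
\]
Finally, $\rho>0$ is assumed small in terms of $n,\ell,M_0,\mathcal I$. No constant depends on $H$.

\subsection{Cells}

A \emph{cell} of size $\rho$ consists of a model space, a center $I^0\in\R^m$ and real holomorphic maps $\Phi,S,h$. The maps $\Phi$ and $S$ are defined on $\U_\rho(I^0)$, with values in the complexification of $X$ and in $\mathbb C$. The function $h=h(I)$ is defined on the complex ball of radius $\sqrt\rho$ centered at $I^0$; in type~2, $h=h(I,J)$ and the ball is centered at $(I^0,0)$. Writing $H\circ\Phi$ for $H(t,\Phi(t,w))$, and $\tau$ for the variable conjugate to $t$, we require the following.
\begin{itemize}
\item[$(C_1)$] The map $(t,\tau,w)\mapsto(t,\tau+S(t,w),\Phi(t,w))$ is symplectic, $\Phi(t,\cdot)$ is injective on real points, and $|\mathrm D\Phi|+|S|\le1/\rho$.
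\item[$(C_2)$] $\|h\|_{\mathcal C^3}\le1/\rho$ and $|(\nabla_I^2h)^{-1}|\le1/\rho$.
\item[$(C_3)$] $|H\circ\Phi+S-h|\le\rho^a$ at the real points of $\U_\rho(I^0)$.
\item[$(C_4)$] In type~2, the normal frequency $\nu(I)=\partial_Jh(I,0)$ satisfies
\[
|\nu|\ge\rho,\qquad|\nu|+|\nabla_I^2h(I,0)^{-1}\nabla\nu|\le\kappa-\rho.
\]
\end{itemize}
By $(C_1)$, $\Phi$ maps solutions of the Hamiltonian $H\circ\Phi+S$ to solutions of $H$.

The \emph{frequency} of the cell is $\omega^0=\nabla_Ih(I^0)$, with $J=0$ understood in type~2. Its \emph{window} is the cube
\[
W=\omega^0+[-\rho^6,\rho^6]^m.
\]
We only consider cells with $|\omega^0|\le M_0$. This condition and the one involving $\mathcal I$ just make the constants uniform, and they will be checked in Section~\ref{sec5}. By $(C_2)$ and the inverse function theorem, $\nabla_Ih$ has a local inverse $\omega\mapsto I(\omega)$ on $W$, with Lipschitz constant $1/\rho$. In particular $I(\omega)-I^0=O(\rho^5)$. We abbreviate $\nu(I(\omega))$ to $\nu(\omega)$.

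To pass from real to complex estimates we use the next lemma.

\begin{lemma}\label{lem-rc}
Let $u$ be holomorphic, with $|u|\le\rho^{-2}$, on a complex ball of radius $r$ with real center. On the concentric ball of radius $\rho r$ one has $|u|\le\rho^{-1}\langle u\rangle+\rho^N$, where $\langle u\rangle$ is the quadratic mean of $u$ over the real points of the smaller ball.
\end{lemma}

\begin{proof}
On the smaller ball, $u$ differs from its Taylor polynomial of degree $N+2$ by $O(\rho^{N+1})$. For polynomials of this degree, the complex supremum and the real quadratic mean are equivalent norms, with constants independent of the radius.
\end{proof}

By the analytic smoothing lemma of Jackson, Moser and Zehnder (see \cite{Sa}), there is a real entire function $H_\rho$, with the same periodicities as $H$, such that
\[
H_\rho=O(1)\ \text{ for }|\operatorname{Im}(t,w)|\le2\rho,\qquad\|H-H_\rho\|_{\mathcal C^2(\T\times X)}=O(\rho^{k-2}).
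\]
Given a cell, put $P=H_\rho\circ\Phi+S-h$. On $\U_{\rho^2}(I^0)$ we have $|\operatorname{Im}\Phi|\le\rho$, hence $|P|\le\rho^{-2}$. So $(C_3)$ and Lemma~\ref{lem-rc} give
\begin{equation}\label{eq-P}
|P|\le\rho^{a-2}\quad\text{on }\U_{\rho^3}(I^0).
\end{equation}
By the Cauchy estimates,
\begin{equation}\label{eq-C2}
\|H\circ\Phi+S-h\|_{\mathcal C^2}\le\rho^{a-9}\quad\text{on the real part of }\U_{\rho^3/2}(I^0).
\end{equation}

\subsection{Averaging}

We call $\omega\in W$ \emph{non-resonant} if
\[
|l+\lambda\cdot\omega+j\varsigma\nu(\omega)|\ge\rho^9|\lambda|^{-m-2}
\]
for all $l\in\Z$, $\lambda\in\Z^m\setminus\{0\}$ and $j\in\Z$ with $|j|\le2a$. Here and below, only $j=0$ is allowed in types~1 and~3.

By $(C_4)$, the real part of the expression inside the modulus has derivative of size at least $1/2$ in some coordinate direction. So each inequality fails on a subset of $W$ of relative measure $O(\rho^3|\lambda|^{-m-2})$. For given $\lambda$ and $j$, only $O(|\lambda|)$ values of $l$ matter. Hence the resonant frequencies have relative measure $O(\rho^3)$ in $W$.

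\begin{lemma}\label{lem-av}
Put $c_1=5n+32$ and $r=\rho^{c_1}$. Let $\omega^1\in W$ be non-resonant and $I^1=I(\omega^1)$. On $\U_r(I^1)$ there are an injective real holomorphic symplectic map $(t,\tau,w)\mapsto(t,\tau+S_1(t,w),\psi(t,w))$ and a real holomorphic function $g$, independent of $t$ and invariant under $R_\theta$, such that
\begin{gather*}
|\psi-w|+|S_1|+|g|\le\rho^{a-C},\\
|(h+P)\circ\psi+S_1-h-g|\le\rho^N+\rho^{a-C}(|\zeta|/r)^{2a}.
\end{gather*}
The last term is present only in type~2. In types~2 and~3, $g$ is a holomorphic function of $(I,J)$, respectively of $I$, on the ball of radius $r^3$ centered at $(I^1,0)$, respectively at $I^1$.
\end{lemma}

\begin{proof}
Put $r_0=r/\rho$ and, for $0<s\le1$,
\[
\mathcal D_s=\bigl\{(t,w)\in\U_{s\rho^4}(I^1)\colon|I-I^1|<sr_0,\ |\zeta|<sr_0\bigr\},
\]
where the condition on $\zeta$ refers to type~2. These sets lie in $\U_{\rho^3}(I^0)$. They are invariant under real time translations, under $R_\theta$ and, in type~2, under the flow of $J/\varsigma$. For a function $u$, let $u_{l\lambda j}$ be its Fourier components with respect to this torus action. Each of them is bounded by $\sup|u|$, and
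\[
\{u_{l\lambda j},\tau+h\}=\mathrm i\,\Delta_{l\lambda j}\,u_{l\lambda j},\qquad\Delta_{l\lambda j}=l+\lambda\cdot\nabla_Ih+j\varsigma\,\partial_Jh.
\]
Let $\Lambda$ be the set of non-zero indices with $|l|,|\lambda|\le\rho^{-5}$ and $|j|\le2a$, and let $u_\Lambda$ be the sum of the corresponding components. At $I=I^1$, $J=0$, the divisors with index in $\Lambda$ have modulus at least $\rho^{5n+24}$. For $\lambda\neq0$ this follows from non-resonance, and for $\lambda=0$ from $(C_4)$. They vary by $O(\rho^{-6}r_0)=O(\rho^{5n+25})$ on $\mathcal D_1$, so half of that bound holds on $\mathcal D_1$.

The function $\chi=\sum_\Lambda P_{l\lambda j}/(\mathrm i\Delta_{l\lambda j})$ satisfies $\{\tau+h,\chi\}=-P_\Lambda$ and $|\chi|\le\rho^{-C}\sup|P_\Lambda|$. It is real, because $\Lambda$ is invariant under $(l,\lambda,j)\mapsto(-l,-\lambda,\pm j)$. If $\phi^\sigma$ is its flow, then $(\tau+h+P)\circ\phi^1=\tau+h+P^+$, where
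\[
P^+=P-P_\Lambda+\int_0^1\{P-(1-\sigma)P_\Lambda,\chi\}\circ\phi^\sigma\,\dd\sigma.
\]
Decreasing $s$ by $1/(2N)$ leaves a margin of width at least $r$. So the flow is defined on the smaller domain, and there the integral is bounded by $\rho^{-C}\sup|P|\sup|P_\Lambda|$. In view of \eqref{eq-P} and of the size of $a$,
\[
\sup|P^+-P|\le2\sup|P_\Lambda|,\qquad\sup|P^+_\Lambda|\le\rho\sup|P_\Lambda|.
\]
We perform this step $N$ times, with the same $h$. On $\mathcal D_{1/2}$ we obtain a transformation $\rho^{a-C}$-close to the identity and a new perturbation $P^*$, with $|P^*|\le\rho^{a-C}$ and $|P^*_\Lambda|\le\rho^{N+1}$. Let $g=P^*_{000}$.

Shifts of $(t,\theta)$ with imaginary part at most $c\rho^4$ preserve $I$ and $\zeta$, and map $\mathcal D_{1/4}$ into $\mathcal D_{1/2}$. Hence the part of $P^*$ with $\max\{|l|,|\lambda|\}>\rho^{-5}$ is $O(\rho^{-C}e^{-c/\rho})$ on $\mathcal D_{1/4}$, a set which contains $\U_r(I^1)$. After subtracting this part, $g$ and $P^*_\Lambda$ from $P^*$, nothing is left in types~1 and~3.

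In type~2, what is left is bounded by $\rho^{a-C}$ and has no components with $|j|\le2a$. A polynomial in $\zeta$ of degree at most $2a$ has only such components. So the remaining function vanishes to order $2a+1$ at $\zeta=0$, and the Schwarz lemma gives the estimate. Finally, a power series in $\zeta$ which is invariant under the flow of $J/\varsigma$ is a power series in $J$.
\end{proof}

\subsection{The inductive step}

\begin{proposition}\label{prop-step}
Consider a cell of size $\rho$, with center $I^0$ and window $W$. For every $\omega\in W$ outside an exceptional set of measure at most $\rho|W|$, there is a new cell, with data $\rho',I',\Phi',S',h'$, of one of the following kinds:
\begin{itemize}
\item[$(i)$] it has the same model space, size $\rho'=\rho^b$ and frequency $\omega$;
\item[$(ii)$] the old cell has type~1, while the new one has type~2 or~3, size $\rho'=\rho^{b'}$, and a frequency whose first $n$ components are $\omega$.
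\end{itemize}
The center $I'$, truncated to its first $n$ components in case $(ii)$, is within $\rho^4$ of $I^0$. Moreover $\Phi'=\Phi\circ\psi\circ\Gamma$, and on $\U_{\rho'}(I')$
\begin{equation}\label{eq-close}
|\psi\circ\Gamma-\Gamma|\le\rho^{a/2+1},\qquad|\Phi'-\Phi\circ\Gamma|\le\rho^{a/2}.
\end{equation}
In case $(i)$, $\Gamma$ is the identity. In case $(ii)$, it is independent of time, preserves $I_1,\dots,I_n$ and commutes with their flows.
\end{proposition}

\begin{proof}
In every case $\psi$ comes from Lemma~\ref{lem-av}, and we set $S'=(S\circ\psi+S_1)\circ\Gamma$. The map $\Gamma$ will send $\U_{\rho'}(I')$ into $\U_{r/2}(I^1)$, where $|\mathrm D\psi|\le2$. Then $(C_1)$ and \eqref{eq-close} follow at once. At real points we have
\begin{equation}\label{eq-new}
|H\circ\Phi'+S'-(h+g)\circ\Gamma|\le2\rho^N+\rho^{a-C}(\rho'/r)^{2a}\le3\rho\,(\rho')^a,
\end{equation}
because $\sqrt{\rho'}\le r^4$ and $N=ab'+1$.

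\smallskip
\emph{Cells of type~2 or~3.} The exceptional frequencies are the resonant ones. For any other $\omega$, apply Lemma~\ref{lem-av} with $\omega^1=\omega$, and put $h'=h+g$. On the ball of radius $r^3/2$ we have $\|g\|_{\mathcal C^3}\le\rho^{a-C}$. Hence $\nabla_Ih'(I')=\omega$ for a real point $I'$ within $\rho^{a-C}$ of $I^1$. For the same reason, $(C_2)$ and $(C_4)$ hold with $\rho'=\rho^b$. Condition $(C_3)$ follows from \eqref{eq-new}.

\smallskip
\emph{Cells of type~1: the exceptional set.} Divide $W$ into congruent cubes with side between $\rho^5r/2$ and $\rho^5r$, and discard those which contain only resonant frequencies. In each remaining cube $W_1$ choose a non-resonant $\omega^1$ and apply Lemma~\ref{lem-av}. For $\omega\in W_1$ we have $|I(\omega)-I^1|\le\rho^3r$.

Let $\bar g(I)$ and $\mathcal V(I)$ be the mean and the variance of $g$ on $Z(I)$. Writing $z=\sqrt{2I_n}\,\hat z$ with $\hat z\in\mathbb S^3$, we see that they are holomorphic and bounded by $\rho^{a-C}$ for $|I-I^1|<\rho r$. Let $\mathcal V_0$ be the Taylor polynomial of degree $N$ of $\mathcal V$ at $I^1$. Then $|\mathcal V-\mathcal V_0|\le\rho^N$ for $|I-I^1|\le\rho^2r$.

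For a polynomial $\mathsf p$ of degree at most $N$ in one variable, the inequality $s|\mathsf p'|>|\mathsf p|$ can hold only within distance $Ns$ of a complex zero. By Fubini's theorem, the inequalities
\begin{equation}\label{eq-log}
s\,|\partial_i\partial^\beta\mathcal V_0(I)|\le|\partial^\beta\mathcal V_0(I)|,\qquad1\le i\le n,\quad\beta\in\mathbb N^n,
\end{equation}
therefore hold for all real $I$ with $|I-I^1|\le1$, outside a set of measure $O(s)$. The frequencies $\omega\in W_1$ for which they fail at $I(\omega)$ form a set of measure $O(s\rho^{-n})$. We take $s=\rho^{c_2}$ with $c_2=n(c_1+6)+3$, and discard these frequencies too. In all, we have discarded a set of measure $O(\rho^3)|W|$.

Fix one of the remaining frequencies $\omega$, and put
\[
I^\circ=I(\omega),\qquad\eta=\mathcal V(I^\circ)^{1/2}\le\rho^{a-C},\qquad u=g-\bar g(I).
\]
By \eqref{eq-log} and Taylor's formula, $|\mathcal V_0(I)|\le e^n|\mathcal V_0(I^\circ)|$ for $|I-I^\circ|\le s$. Thus the integral of $u^2$ over the real set $\{|I-I^\circ|\le s\}\subset X$ is $O(\eta^2+\rho^N)$. We apply Lemma~\ref{lem-rc} to the balls of radius $s$ centered on $Z(I^\circ)$. This gives an absolute integer $c_3>c_2$ such that, with $M=\rho^{-c_3}$,
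\begin{equation}\label{eq-u}
|u|\le\tfrac12M(\eta+\rho^{N/2})\quad\text{on }\U_{1/M}(I^\circ).
\end{equation}
Note that $N\ge4ab$. We distinguish two cases.

\smallskip
\emph{Cells of type~1: the case $\eta\le\rho^{2ab}$.} We keep the model, and put $h'=h+\bar g$ and $\rho'=\rho^b$. As above, there is $I'$ within $\rho^{a-C}$ of $I^\circ$ with $\nabla h'(I')=\omega$, and $(C_2)$ holds. By \eqref{eq-u}, $|u|\le\rho\,(\rho')^a$ on $\U_{\rho'}(I')$. Together with \eqref{eq-new}, this gives $(C_3)$.

\smallskip
\emph{Cells of type~1: the case $\eta>\rho^{2ab}$.} By \eqref{eq-u}, the function $f=u/\eta$ is bounded by $M$. On $Z(I^\circ)$ it has mean $0$ and quadratic mean $1$, so its oscillation is at least $1$. Proposition~\ref{prop-alt} provides $\hat I$, $\Gamma$ and $F$, with $\delta=\rho^{c_0c_3}$. We put
\[
h'=h+\bar g+\eta F,\qquad\rho'=\rho^{b'}=\rho^{3ab}\delta^{a+3}.
\]
The essential point is that $\delta$ is an absolute power of $\rho$, however small $\eta$ is. On the ball of radius $\delta/2$ we thus have $\|\eta F\|_{\mathcal C^3}\le\eta\rho^{-C}\le\rho^{a-C}$. Moving the first $n$ components of $\hat I$ by at most $\rho^{a-C}$, we find a center $I'$ at which the first $n$ frequencies equal $\omega$.

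Suppose that the new model has type~3. The upper left $n\times n$ block of $\nabla^2h'$ is $\nabla^2h+O(\rho^{a-C})$, and its Schur complement is
\[
\eta\,\partial^2_{I_{n+1}}F+O(\eta^2\rho^{-C}).
\]
This has modulus at least $\eta\delta/2\ge\rho^{2ab}\delta/2$, which gives $(C_2)$. Since $(h+g)\circ\Gamma=h'$, condition $(C_3)$ follows from \eqref{eq-new}.

Suppose that the new model has type~2. Then $\nabla_I^2h'=\nabla^2h+O(\rho^{a-C})$, which gives $(C_2)$. The normal frequency $\nu=\eta\,\partial_JF(I,0)$ satisfies $|\nu|\ge\eta\delta\ge\rho'$ and $\|\nu\|_{\mathcal C^1}\le\rho^{a-C}$, which gives $(C_4)$. By the Schwarz lemma, on $\U_{\rho'}(I')$,
\[
(h+g)\circ\Gamma-h'=\eta\,(f\circ\Gamma-F)=O\bigl(\delta^{-1}(\rho'/\delta)^{a+1}\bigr)=O\bigl(\rho\,(\rho')^a\bigr).
\]
Together with \eqref{eq-new}, this gives $(C_3)$.
\end{proof}

\begin{remark}\label{rem-even}
Let $\iota$ be the time-$\pi$ map of $I_n$; on $X$ it is $z\mapsto-z$. If $H$ is invariant under $\iota$, we choose $H_\rho$ invariant as well. Suppose that $\Phi$ commutes with $\iota$ and that $S$ is invariant. Then $P$, and hence all the generating functions in Lemma~\ref{lem-av}, are invariant. So the new cell has the same two properties.
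\hfill$\lhd$
\end{remark}

\subsection{Periodic solutions in a cell}

We call $\omega\in W$ \emph{$Q$-admissible} if $\omega=p/q$ for some $p\in\Z^m$ and some integer $1\le q\le Q$ which, in the elliptic case of type~2, also satisfy
\begin{equation}\label{eq-adm}
\operatorname{dist}(q\,\nu(p/q),\Z)\ge\rho^2.
\end{equation}

\begin{proposition}\label{prop-per}
Consider a cell of size $\rho$, and let $\rho^{-d}\le Q\le\rho^{-bd}$.
\begin{itemize}
\item[$(i)$] There are at least $c\,|W|\,Q^{m+1}$ distinct $Q$-admissible vectors.
\item[$(ii)$] For each of them, say $\omega=p/q$, the Hamiltonian $H$ has a $2\pi q$-periodic solution $\Phi(t,w(t))$ such that, for some $y\in Z(I(\omega))$,
\[
|w(t)-R_{t\omega}y|\le\rho^{a/2}\quad\text{for all }t\in\R.
\]
\end{itemize}
\end{proposition}

\begin{proof}
$(i)$ There are at least $c|W|Q^{m+1}$ pairs $(p,q)$ with $Q/2\le q\le Q-1$ and with $p/q$ in the cube concentric with $W$ and of half its side.

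In the elliptic case, put $\Xi(p,q)=q\,\nu(p/q)$. Then $\nabla\Xi=(\nabla_\omega\nu,\ \nu-\omega\cdot\nabla_\omega\nu)$, and $(C_4)$ gives $c\rho\le|\nabla\Xi|\le1/4$. By $(C_2)$, the second derivatives of $\Xi$ are $O(\rho^{-5}/Q)$. Hence, increasing a suitable coordinate of $(p,q)$ by one changes $\Xi$ by an amount of modulus between $2\rho^2$ and $1/2$. So either $(p,q)$ or this neighbor satisfies \eqref{eq-adm}. In every case we are left with at least $c|W|Q^{m+1}$ pairs representing admissible vectors.

The number of pairs with $p/q\in W$ and $q\le Q'$ is $O(|W|(Q')^{m+1}+Q')$. Summing over $Q'=Q/j$, we see that the pairs with $q\le Q$ and greatest common divisor larger than $j_*$ number $O(|W|Q^{m+1}/j_*+Q\log Q)$. For a large constant $j_*$, this is less than half of our pairs. A vector is represented by at most $j_*$ of the others, and $(i)$ follows.

\smallskip
$(ii)$ Put $Z=Z(I(\omega))$ and $w=R_{t\omega}u$. The Hamiltonian becomes $\tilde h(u)+\tilde P(t,u)$, where $\tilde h=h-\omega\cdot I$ and $\tilde P$ is $2\pi q$-periodic in $t$. By \eqref{eq-C2}, $\tilde P$ and its first two derivatives in $u$ are $O(\rho^{a-9})$. Every point of $Z$ is critical for $\tilde h$. On contractible $2\pi q$-periodic loops near $Z$, the $L^2$-gradient of the action functional $\mathcal A$ is
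\[
\mathcal G(u)=-\mathbb J\dot u-\nabla\tilde h(u)-\nabla\tilde P(t,u).
\]
For $y\in Z$, let $\mathcal L_y=-\mathbb J\,\dd/\dd t-\nabla^2\tilde h(y)$. Let $\pi_y$ be the $L^2$-orthogonal projection onto the constant loops with value in $T_yZ$.

We claim that $\mathcal L_y+\pi_y\colon H^1\to L^2$ has an inverse of norm at most $\rho^{-C}$. We have
\[
\nabla^2\tilde h(y)=\sum_{i,j}\partial_{I_i}\partial_{I_j}h\ \nabla I_i\otimes\nabla I_j+\nu\,\nabla^2J,
\]
where the last term occurs only in type~2. By $(C_2)$ and $(C_4)$, this matrix has kernel $T_yZ$, and its inverse on the normal space is $O(1/\rho)$. This settles the constant Fourier mode. Since the actions commute, the eigenvalues of $\mathbb J\nabla^2\tilde h(y)$ are $0$ and, in type~2, $\pm\mathrm i\varsigma\nu$. For an integer $l\neq0$, they are at distance at least $\rho^2/q$ from $\mathrm il/q$, by admissibility. As $q\le\rho^{-bd}$, Cramer's rule gives
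\[
\bigl|\bigl(\mathrm il/q-\mathbb J\nabla^2\tilde h(y)\bigr)^{-1}\bigr|\le\rho^{-C}/|l|,
\]
and the claim follows.

The embedding $H^1\subset L^\infty$ also has norm at most $\rho^{-C}$. By the contraction principle, the equation
\[
\mathcal G(y+v)+\pi_yv=0
\]
has a unique small solution $v=v(y)$. It is of class $\mathcal C^1$ in $y$, and $\|v\|_{H^1}\le\rho^{a-C}$. Differentiating along $Z$, and using that $\nabla^2\tilde h(y)$ vanishes on $T_yZ$, we also get $\|\mathrm Dv\|\le\rho^{a-C}$.

Let $y$ be a minimum point of $\mathcal A(y+v(y))$ on the compact manifold $Z$. The loop $\xi=\mathcal G(y+v(y))$ is a constant vector of $T_yZ$. Differentiating in the direction $\xi$ gives
\[
0=\langle\xi,\xi+\mathrm Dv(y)\xi\rangle_{L^2}\ge\tfrac12\|\xi\|_{L^2}^2.
\]
So $\xi=0$, and $w(t)=R_{t\omega}(y+v(y)(t))$ gives the required solution.
\end{proof}

\section{Statement and proof of the main results}\label{sec5}

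\subsection{An abstract persistence theorem}

We call $\varpi\in\R^m$ \emph{Diophantine} if there is $\gamma>0$ such that $|l+\lambda\cdot\varpi|\ge\gamma|\lambda|^{-m-1}$ for all $l\in\Z$ and $\lambda\in\Z^m\setminus\{0\}$. Almost every vector is Diophantine. Solutions of a time-periodic system are counted up to time shifts by multiples of the period.

\begin{theorem}\label{th-abs}
For all $n,\ell\ge1$ there are $k\in\mathbb N$ and $\alpha>0$ with the following property. Let $D\subset\R^{n-1}\times(0,+\infty)$ be open, and let $h_0\in\mathcal C^\infty(D)$ be such that $\nabla h_0$ is a diffeomorphism onto its image. Let $\mathcal W\subset\nabla h_0(D)$ be a closed cube and let $M_0\ge1$. Then there are $\varepsilon_*,c_*>0$ such that, if $0<\varepsilon<\varepsilon_*$ and $H\colon\T\times X\to\R$ satisfies
\[
\|H\|_{\mathcal C^k}\le M_0,\qquad|H-h_0(I)|\le\varepsilon\ \text{ on }\{I\in D\},
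\]
the following statements hold in the region $\{I\in D\}$.
\begin{itemize}
\item[$(i)$] For every $\omega\in\mathcal W$ outside a set of measure at most $\varepsilon^\alpha$, there are $m\in\{n,n+1\}$, a Diophantine $\varpi\in\R^m$ whose first $n$ components are $\omega$, and a $\mathcal C^\ell$ map $K\colon\T\times\T^m\to X$ such that $t\mapsto K(t,\theta+t\varpi)$ is a solution for every $\theta$. Each $K(t,\cdot)$ is an embedding, and
\[
|I\circ K-(\nabla h_0)^{-1}(\omega)|\le\varepsilon^\alpha.
\]
\item[$(ii)$] Each of these solutions is a locally uniform limit of periodic solutions, with periods in $2\pi\mathbb N$.
\item[$(iii)$] For all sufficiently large $Q$, there are at least $c_*Q^{n+1}$ solutions having a period $2\pi q$ with $q\in\{1,\dots,Q\}$.
\end{itemize}
If $H$ is invariant under $z\mapsto-z$, then adding $\pi$ to $\theta_n$ has the effect of composing $K$ with this involution.
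\end{theorem}

\begin{proof}
Let $\mathcal I\subset D$ be a compact neighborhood of $(\nabla h_0)^{-1}(\mathcal W)$, and increase $M_0$ so that $|\omega|\le M_0-1$ on $\mathcal W$. Take $a$ and $k$ as in Section~\ref{sec4}, and put $\rho_0=(2\varepsilon)^{1/a}$ and $\alpha=1/(2a)$.

Every point of $(\nabla h_0)^{-1}(\mathcal W)$ is the center of a cell of type~1 and size $\rho_0$. Indeed, one takes $\Phi=\mathrm{id}$, $S=0$, and $h$ equal to the Taylor polynomial of $h_0$ of degree $a$. We choose finitely many of these \emph{initial cells}, whose windows cover $\mathcal W$ and have total measure $O(1)$.

Along any sequence of applications of Proposition~\ref{prop-step}, the first $n$ components of the centers and of the frequencies move by $O(\rho_0^4)$ in total. The additional frequency of a cell of type~3 is $O(\rho_0^4)$ as well. So the conditions involving $\mathcal I$ and $M_0$ always hold. The type changes at most once. Summing \eqref{eq-close}, we see that every cell in the sequence satisfies
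\begin{equation}\label{eq-tel}
|\Phi-\Gamma|\le2\rho_0^{a/2},
\end{equation}
where $\Gamma$ is the identity for type~1, and is otherwise the map used at the change of type.

\smallskip
\emph{Step 1: the set of frequencies.} Given a cell with window $W$, Proposition~\ref{prop-step} attaches a new cell to each non-exceptional $\omega\in W$. The new window is a cube centered at $\omega$, provided that we project it onto $\R^n$ when the type changes from~1 to~3. Only two sizes occur. For each size we choose a maximal set of centers whose mutual distances, in the maximum norm, exceed half the side. This selects finitely many new cells, the \emph{children} of the given one. Their cubes cover the non-exceptional frequencies, and have total measure at most $\Lambda_0|W|$, where $\Lambda_0=2\cdot4^{n+1}$. A \emph{chain} is an infinite sequence of cells, each a child of the previous one.

Start first from a cell of type~3 and size $\rho$. The exceptional sets of this cell and of all its descendants have total measure at most
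\[
\sum_{j\ge0}\Lambda_0^j\,\rho^{2^j}|W|\le2\rho|W|.
\]
Hence every $\varpi\in W$, outside a set of relative measure at most $2\rho$, is Diophantine and lies in all the windows of some chain. By Fubini's theorem, every point of the projected window, outside a set of relative measure at most $2\rho$, is the projection of such a $\varpi$.

Now start from the initial cells. Stop whenever a cell of type~3 appears, and regard the subset of $\R^n$ just described as its exceptional set. The same summation shows that the exceptional sets have total measure $O(\rho_0)\le\varepsilon^\alpha$. Let $\mathcal W_H$ be the set of Diophantine points of $\mathcal W$ which belong to none of them.

For each $\omega\in\mathcal W_H$ we have obtained a chain starting from an initial cell, a Diophantine vector $\varpi$ with first $n$ components $\omega$, and an index $j_0$. For $j\ge j_0$, the cells of the chain have the same model space, their sizes satisfy $\rho_{j+1}=\rho_j^b$, and their windows contain $\varpi$.

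\smallskip
\emph{Step 2: convergence.} The centers $I^j$ of this chain converge to a point $I^\infty$, with $|I^j-I^\infty|\le2\rho_j^4$ for $j\ge j_0$. By \eqref{eq-close},
\[
|\Phi_{j+1}-\Phi_j|\le\rho_j^{a/2}\quad\text{on }\U_{\rho_{j+1}/2}(I^\infty).
\]
Since $a>2b\ell$, the maps $\Phi_j$ and all their derivatives up to order $\ell$ converge uniformly on $\T\times Z(I^\infty)$. Let $\Phi_\infty$ be the limit. On this manifold, by \eqref{eq-C2} and $(C_2)$, the vector field of $H\circ\Phi_j+S_j$ differs from that of $\varpi\cdot I$ by $O(\rho_j^3)$. We pass to the limit in the identity
\[
\partial_t\Phi_j+\mathrm D_w\Phi_j\,\mathbb J\nabla(H\circ\Phi_j+S_j)=(\mathbb J\nabla H)\circ\Phi_j.
\]
It follows that $t\mapsto\Phi_\infty(t,R_{t\varpi}y)$ is a solution for every $y\in Z(I^\infty)$.

In the $j$-th cell, Proposition~\ref{prop-per} gives a periodic solution with some frequency $\omega_j$ in the window. By $(C_1)$, this solution is uniformly $O(\rho_j^3)$-close to $\Phi_j(t,R_{t\omega_j}y_j)$ for some $y_j\in Z(I^\infty)$. We have $\omega_j\to\varpi$ and, along a subsequence, $y_j\to y$. We define
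\[
K(t,\theta)=\Phi_\infty(t,R_\theta y).
\]
Then $(ii)$ holds for $\theta=0$. It holds for every $\theta$ because the multiples of $2\pi\varpi$ are dense in $\T^m$. The estimate on $I\circ K$ follows from \eqref{eq-tel}, and the last assertion of the theorem from Remark~\ref{rem-even}.

The limit of the symplectic matrices $\mathrm D_w\Phi_j$ is invertible, so $K(t,\cdot)$ is an immersion. Suppose that $K(t_0,\theta_0+\vartheta)=K(t_0,\theta_0)$. By uniqueness of solutions and density, $K(t,\theta+\vartheta)=K(t,\theta)$ for all $(t,\theta)$. On the other hand, the first inequality in \eqref{eq-close} shows that $\Phi_\infty(t,w)=\Phi_{j_0}(t,w')$ for some real $w'$ with $|w'-w|\le\rho_{j_0}^{a/2}$. Since $\Phi_{j_0}(t,\cdot)$ is injective, $|R_{l\vartheta}y-y|\le2\rho_{j_0}^{a/2}$ for every $l\in\Z$. This forces $\vartheta=0$, and $(i)$ is proved.

\smallskip
\emph{Step 3: counting.} We use the following observation. If $\omega\neq\omega'$, no curve can stay uniformly $\rho_0$-close to both $R_{t\omega}y$ and $R_{t\omega'}y'$. Otherwise $|R_{t(\omega-\omega')}y-y|\le4\rho_0$ for all $t$, which is false when a component of $t(\omega-\omega')$ equals $\pi$.

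Suppose first that some descendant of the initial cells has type~3, and take a chain starting from it. The intervals $[\rho_j^{-d},\rho_j^{-bd}]$ cover a half-line. So, for every large $Q$, Proposition~\ref{prop-per} applies to a cell of this chain. By the observation and the injectivity of $\Phi_j$, different admissible vectors give different solutions. Since $d=6n+8$, their number is at least
\[
c\,\rho_j^{6(n+1)}Q^{n+2}\ge Q^{n+1}.
\]

Suppose now that all the descendants have type~1 or~2. Consider the finitely many of them whose size satisfies $\rho^{-d}\le Q\le\rho^{-bd}$. Each $\omega\in\mathcal W_H$ lies in the window of one of these cells as soon as $Q$ is large enough. Hence, for large $Q$, the union of these windows has measure at least $|\mathcal W|/2$. By Vitali's covering lemma, a disjoint subfamily has total measure at least $3^{-n}|\mathcal W|/2$.

In this subfamily, Proposition~\ref{prop-per} gives at least $c_*Q^{n+1}$ different admissible vectors $\omega$. By \eqref{eq-tel}, the solution associated with $\omega$ stays $\rho_0$-close to $R_{t\omega}\Gamma(y)$ for all times. By the observation, these solutions are all different.
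\end{proof}

\subsection{The main results}

We return to equation \eqref{eq-main}, under the hypotheses $(H_1)$--$(H_3)$. We fix a rosette $x^*$, a neighborhood $\mathcal O$ of the associated manifold $\mathcal M$, and a compact spherical shell $\mathcal S\subset\R^3\setminus\{0\}$ whose interior contains the orbit of $x^*$. The only condition on the perturbation is
\begin{equation}\label{eq-small}
\|U\|_{\mathcal C^k(\R\times\mathcal S)}+\|A\|_{\mathcal C^k(\R\times\mathcal S)}\le\varepsilon.
\end{equation}
In the two theorems below, $k\in\mathbb N$ and $\alpha>0$ are universal constants.

A solution is called \emph{quasi-periodic with frequency vector} $\Omega\in\R^j$ if the components of $\Omega$ are rationally independent and the solution is the image of $t\mapsto t\Omega$ under a $\mathcal C^1$ embedding of $\T^j$ in phase space. In the time-periodic case, the phase space includes the factor $\R/T\Z$.

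\begin{theorem}\label{th-per}
Assume that \eqref{nd-per} holds at $(I_1^*,L^*)$, and let $T>0$. There are a neighborhood $\mathcal W$ of $\nabla\mathcal K_0(I_1^*,L^*)$ and constants $\varepsilon_*,c_*>0$ such that, for all $T$-periodic potentials satisfying \eqref{eq-small} with $0<\varepsilon<\varepsilon_*$, the following statements hold for \eqref{eq-main} in $\mathcal O$.
\begin{itemize}
\item[$(i)$] For every $\omega\in\mathcal W$ outside a set of measure at most $\varepsilon^\alpha$, there is a quasi-periodic solution with frequency vector either $(2\pi/T,\omega_1,\omega_2)$ or $(2\pi/T,\omega_1,\omega_2,\omega_3)$, for some $\omega_3$. Along it, $|\nabla\mathcal K_0(I_1,L)-\omega|\le\varepsilon^\alpha$ for all times.
\item[$(ii)$] Each of these solutions is a locally uniform limit of subharmonic solutions.
\item[$(iii)$] For all sufficiently large $Q$, there are at least $c_*Q^3$ solutions having a period $qT$ with $q\in\{1,\dots,Q\}$.
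\end{itemize}
\end{theorem}

\begin{theorem}\label{th-en}
Assume that \eqref{nd-en} holds at $(\mathcal E^*,L^*)$. There are a neighborhood $\mathcal W$ of $\Theta(\mathcal E^*,L^*)$ and constants $\varepsilon_*,c_*>0$ such that, for all time-independent potentials satisfying \eqref{eq-small} with $0<\varepsilon<\varepsilon_*$, the following statements hold for \eqref{eq-main} in $\mathcal O$, on the energy level $\mathcal E^*$.
\begin{itemize}
\item[$(i)$] For every $\vartheta\in\mathcal W$ outside a set of measure at most $\varepsilon^\alpha$, there is a quasi-periodic solution with two or three frequencies, such that $2\pi\Omega_2/\Omega_1=\vartheta$. Along it, $L=|x\wedge p|$ satisfies $|\Theta(\mathcal E^*,L)-\vartheta|\le\varepsilon^\alpha$ for all times.
\item[$(ii)$] Each of these solutions is a locally uniform limit of periodic solutions.
\item[$(iii)$] For all sufficiently large $T$, there are at least $c_*T^2$ distinct periodic orbits with minimal period at most $T$.
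\end{itemize}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{th-per}]
With $\Pi$ as in Proposition~\ref{prop-cover}, put
\[
H(t,w)=\frac T{2\pi}\,\mathcal H\Bigl(\frac{Tt}{2\pi},\Pi(w)\Bigr),\qquad h_0(I)=\frac T{2\pi}\,\mathcal K_0(I_1,I_2/2).
\]
Since $x$ and $p$ do not vanish on $\mathcal M$, for small $D$ we have $H-h_0=O(\varepsilon)$ in $\mathcal C^k$. We multiply $H$ by a fixed cut-off function of $I$. Then we shrink $D$ so that the cut-off equals $1$ on $D$, the map $\nabla h_0$ is a diffeomorphism on $D$, and $\Pi(\{I\in D\})\subset\mathcal O$. Theorem~\ref{th-abs} applies with $n=2$ and $\ell=1$.

The function $H$ is even in $z$. Therefore $\Pi\circ K(t,\cdot)$ is an embedding as a function of the angles $\theta_1$, $2\theta_2$ and, if $m=3$, $\theta_3$. In the original time, the frequencies of $\theta_1$ and $2\theta_2$ are $\partial_{I_1}\mathcal K_0$ and $\partial_L\mathcal K_0$, evaluated at the corresponding unperturbed actions. Finally, each solution of \eqref{eq-main} has at most two lifts. The theorem follows after halving $c_*$, and decreasing $\alpha$ to absorb the multiplicative constants.
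\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-en}]
Since $\partial_{I_1}\mathcal K_0>0$, near $\Pi^{-1}(\mathcal M)$ the level $\mathcal H\circ\Pi=\mathcal E^*$ is a graph $I_1=-H(\theta_1,z)$. The function $H$ is even in $z$ and bounded in $\mathcal C^k$. It differs by $O(\varepsilon)$ from the function $h_0(I_2)$ defined by $\mathcal K_0(-h_0(I_2),I_2/2)=\mathcal E^*$. On this level $\dot\theta_1$ lies between two positive constants, and
\[
\frac{\dd z}{\dd\theta_1}=\mathbb J\nabla_zH(\theta_1,z).
\]
Moreover $h_0'(I_2)=\Theta(\mathcal E^*,I_2/2)/(4\pi)$, so $h_0''(2L^*)\neq0$ by \eqref{nd-en}. After a cut-off as above, we apply Theorem~\ref{th-abs} with $n=1$, $\ell=8$ and $\theta_1$ as time.

A solution of period $2\pi q$ gives a periodic orbit of \eqref{eq-main} with energy $\mathcal E^*$ and period $O(q)$. Each orbit is obtained from at most two such solutions. This proves $(iii)$.

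As in the previous proof, the tori project to embedded $\mathcal C^8$ tori of dimension two or three in the energy level. On each of them the flow reads $\dot\phi=\Omega^0/\varrho(\phi)$, where $\varrho>0$ is of class $\mathcal C^8$. The vector $\Omega^0$ has first components $1$ and $\vartheta/2\pi$, and satisfies $|\lambda\cdot\Omega^0|\ge\gamma|\lambda|^{-3}$ for all integer vectors $\lambda\neq0$, for some $\gamma>0$.

Let $\bar\varrho$ be the mean of $\varrho$. By Fourier series, the equation $\Omega^0\cdot\nabla\sigma=\varrho-\bar\varrho$ has a $\mathcal C^1$ solution. The map $\phi\mapsto\phi+\sigma(\phi)\Omega^0/\bar\varrho$ is homotopic to the identity and has Jacobian $\varrho/\bar\varrho>0$, so it is a diffeomorphism. It conjugates the flow to the linear flow with frequency vector $\Omega=\Omega^0/\bar\varrho$. Now $(i)$ and $(ii)$ follow from Theorem~\ref{th-abs}.
\end{proof}

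\begin{remark}\label{rem-ex}
The conditions \eqref{nd-per} and \eqref{nd-en} are those used in \cite{BFP}, where \eqref{nd-en} is written as the non-vanishing of the bordered Hessian of $\mathcal K_0$. So both theorems apply to the examples listed there, whose non-degeneracy is proved in \cite{BDF1,BDF2,BDF4,BDF3}. These are the relativistic Kepler problem, the Levi-Civita equation, and the classical equation $\ddot x=-x/|x|^{\beta+2}$ with $\beta<2$ and $\beta\notin\{-2,1\}$. In the classical case, it is proved in \cite{BFS} that \eqref{nd-en} holds outside analytic hypersurfaces for every real analytic potential which satisfies the mild assumptions (H1)--(H3) of that paper and is neither Keplerian nor harmonic.

Some hypothesis of this kind is necessary. An arbitrarily small quadratic potential gives the harmonic oscillator three rationally independent frequencies, and then only three periodic orbits remain on each positive energy level.
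\hfill$\lhd$
\end{remark}

\begin{remark}
Theorem~\ref{th-abs} measures the frequencies of the tori, and not their union in phase space. This cannot be improved. Take $n=1$ and
\[
H=h_0(I)+I\,F(t,[z]),
\]
where $[z]$ is the Hopf projection of $z$ to the sphere. For every value of $I$, the point $[z]$ follows the Hamiltonian flow of $F$. By the construction of Anosov and Katok \cite{AK}, one can take $F$ arbitrarily small in $\mathcal C^k$ and such that the period map of this flow is ergodic. Then almost every orbit is dense in the sphere. On the other hand, a quasi-periodic solution projects into a minimal set, which is not the whole sphere because the period map has a fixed point. So the quasi-periodic solutions fill a set of measure zero.
\hfill$\lhd$
\end{remark}

\begin{remark}
We have not tried to optimize $k$ and $\alpha$. The constants $\varepsilon_*$ and $c_*$ do not depend on the perturbation, but the value of $Q$, or of $T$, from which the lower bounds in $(iii)$ hold may depend on it. The argument is specific to the three-dimensional space: in higher dimension the averaged system has at least two degrees of freedom, and the proof of Proposition~\ref{prop-alt} does not apply.
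\hfill$\lhd$
\end{remark}

\end{document}
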